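\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\bG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sx}{\sigma_\xi}
\newcommand{\hs}{\hat\sigma}
\newcommand{\bs}{\beta^\star}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}
\newcommand{\tr}{\tilde r}
\newcommand{\se}{\mathsf e}

\begin{document}
\title{Sharp convergence rate of the estimation error of LASSO\\ along the whole regularization path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit rate that bounds the estimation error of the LASSO from above and from below in Gaussian linear regression, once both are capped at the noise level. The bounds hold on one event for all $\lambda\ge0$, basis pursuit included, with no condition on the signal, the dimension or the sample size. The constants depend only on the extreme eigenvalues of the correlation matrix of the design. For diagonal covariances we also find the leading constant, and we treat errors above the noise level. This removes the restrictions from a recent theorem of Lecu\'e and Shang.
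\end{abstract}

\section{Introduction}

Let $N,p\ge1$. Let $\bX$ be an $N\times p$ matrix with independent $\mathcal N(0,\Sigma)$ rows, where $\Sigma$ is positive definite with diagonal entries $\sigma_1,\dots,\sigma_p$. We observe $y=\bX\bs+\xi$, where $\bs\in\bR^p$ is arbitrary and $\xi\sim\mathcal N(0,\sx^2I_N)$ is independent of $\bX$. For $\lambda>0$, the LASSO and its estimation error are
\[
\hat\beta_\lambda=\operatorname*{argmin}_{\beta\in\bR^p}\Big(\frac1{2N\lambda}\|y-\bX\beta\|_2^2+\|\beta\|_1\Big),\qquad \cE_\lambda=\|\Sigma^{1/2}(\hat\beta_\lambda-\bs)\|_2 .
\]
Almost surely, $\hat\beta_\lambda$ is unique for all $\lambda>0$ and piecewise linear in $\lambda$ \cite{Tib}. Its limit $\hat\beta_0$ as $\lambda\downarrow0$ is the least squares solution of smallest $\ell_1$ norm, that is, basis pursuit when $p\ge N$.

Lecu\'e and Shang \cite{LS} found the order of $\cE_\lambda$ for individual signals when $\Sigma$ is diagonal, under conditions on $\lambda$, on $\bs$ and on the size of the error. We ask what the rate is without these conditions.

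Let $\Sigma_0=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$, and let $\kappa\ge1$ satisfy $\kappa^{-1}\Sigma_0\preceq\Sigma\preceq\kappa\Sigma_0$. The variances $\sigma_j$ are unrestricted. Unless otherwise stated, $c$, $C$ and the constants in $\asymp$ are positive and depend only on $\kappa$. They are therefore absolute when $\Sigma$ is diagonal.

\subsection{Main results}

For $G\sim\mathcal N(0,1)$, put $q(t)=\bP\{|G|>t\}$ and $d(t)=\bE(|G|-t)_+^2$. For $u\ge0$, define
\[
Q(u)=\sum_{j=1}^pq\Big(\frac u{\sqrt{\sigma_j}}\Big),\qquad D(u)=\sum_{j=1}^pd\Big(\frac u{\sqrt{\sigma_j}}\Big),\qquad B(u)=\sum_{j=1}^p\min\Big\{\sigma_j(\bs_j)^2,\frac{u^2}{\sigma_j}\Big\}.
\]
Given a noise level $\tau>0$, let $z_\tau$ be the largest solution $z\ge0$ of the calibration equation
\begin{equation}\label{eq:cal}
z\Big(1-\frac{Q(z)}N\Big)=\frac{\sqrt N\lambda}\tau .
\end{equation}
This equation does not involve the signal. We write $z^\circ$ for the value of $z_\tau$ at $\lambda=0$. Thus $z^\circ=0$ if $p\le N$, and $Q(z^\circ)=N$ otherwise. Set
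\begin{equation}\label{eq:rate}
\lambda_\tau=\frac{\tau z_\tau}{\sqrt N}\ge\lambda,\qquad r_\lambda^2(\tau)=B(\lambda_\tau)+\tau^2\frac{D(z_\tau)}N .
\end{equation}
The \emph{effective regularization} is $\leff=\lambda_{\sx}$, and the \emph{rate} is $r_\lambda=r_\lambda(\sx)$. In the first three theorems, $\sx>0$.

\begin{Theorem}\label{th:up}
For every $x\ge1$,
\[
\bP\Big\{\forall\lambda\ge0,\quad\min\{\cE_\lambda,\sx\}\le Cr_\lambda+C\sx\sqrt{x/N}\Big\}\ge1-Ce^{-x}.
\]
\end{Theorem}

\begin{Theorem}\label{th:low}
For every $x\ge1$,
\[
\bP\Big\{\forall\lambda\ge0,\quad\cE_\lambda\ge c\min\{r_\lambda,\sx\}-C\sx\sqrt{x/N}\Big\}\ge1-Ce^{-x}.
\]
\end{Theorem}

In particular, for each $\lambda\ge0$,
\[
\min\{\cE_\lambda,\sx\}\asymp\min\{r_\lambda,\sx\}\quad\text{with probability at least }1-C\exp\big(-cN\min\{r_\lambda^2/\sx^2,1\}\big).
\]
Hence, as $N\to\infty$ with $\kappa$ bounded, $\cE_\lambda/\sx\to0$ in probability if and only if $r_\lambda/\sx\to0$. Uniformity in $\lambda$ costs no logarithmic factor, and it makes both theorems valid for any data-driven $\hat\lambda$.

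The next result gives the leading constant. Let $S_t(v)=\operatorname{sign}(v)(|v|-t)_+$ and
\[
\bar r_\lambda^2=\sum_{j=1}^p\bE\Big(S_{\leff/\sqrt{\sigma_j}}\Big(\sqrt{\sigma_j}\bs_j+\frac{\sx G}{\sqrt N}\Big)-\sqrt{\sigma_j}\bs_j\Big)^2 .
\]

\begin{Theorem}\label{th:const}
Let $\Sigma$ be diagonal. For each $\varepsilon>0$ there is $\omega>0$, depending only on $\varepsilon$, such that for every $x\ge1$, with probability at least $1-Ce^{-x}$,
\[
|\cE_\lambda-\bar r_\lambda|\le\varepsilon\bar r_\lambda\qquad\text{for all $\lambda\ge0$ such that }\quad\frac x{\omega N}\le\frac{r_\lambda^2}{\sx^2}\le\omega .
\]
\end{Theorem}

Above the noise level, the error itself acts as noise. To decide whether $\cE_\lambda$ exceeds a level $\tau$, one calibrates at $\tau$. We now allow $\sx=0$, in which case we set $\leff=\lambda$ and $r_\lambda^2=B(\lambda)$.

\begin{Theorem}\label{th:above}
Let $\Sigma$ be diagonal, $\lambda\ge0$, $\tau>0$ and $\tau\ge4\sx$. Put $\eta=1-D(z_\tau)/N\in[0,1]$.
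\begin{enumerate}
\item If $\sx^2\le c\eta\tau^2$ and $B(\lambda_\tau)\le c\eta^3\tau^2$, then $\bP\{\cE_\lambda>\tau\}\le Ce^{-c\eta^4N}$.
\item If $\sx^2\ge C\eta\tau^2$ or $B(\lambda_\tau)\ge C\tau^2$, then $\bP\{\cE_\lambda<\tau/2\}\le Ce^{-c\eta^4N}$.
\end{enumerate}
The same holds for non-diagonal $\Sigma$, provided $D(z_\tau)\le cN$.
\end{Theorem}

This yields a rate with no cap, in terms of the weighted best approximation error
\[
\se^2(k)=\min\Big\{\sum_{j\notin J}\sigma_j(\bs_j)^2:\ J\subset[p],\ (z^\circ)^2\sum_{j\in J}\sigma_j^{-1}\le k\Big\}.
\]

\begin{Corollary}\label{cor}
Suppose that $\Sigma$ is diagonal and $D(z^\circ)\le(1-\eta_0)N$ for some $\eta_0>0$, or that $\Sigma$ is arbitrary and $D(z^\circ)\le cN$. For every $\lambda\ge0$, $\sx\ge0$ and $\bs$,
\[
c\big(r_\lambda^2+\se^2(CN)\big)\le\cE_\lambda^2\le C\big(r_\lambda^2+\se^2(cN)\big)
\]
with probability at least $1-C\exp(-cN\min\{r_\lambda^2/\sx^2,1\})$. The minimum is read as $1$ if $\sx=0$. In the diagonal case the constants depend on $\eta_0$.
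\end{Corollary}

The proofs use $\xi$ only through its norm. All these results therefore hold conditionally on any noise vector independent of $\bX$, with $\sx$ replaced by $\|\xi\|_2/\sqrt N$.

\subsection{Examples}

In the examples, $\Sigma=I_p$, $p\ge2N$ and $L=\log(p/N)$, so that $(z^\circ)^2\asymp L$.

\begin{Example}[Arbitrary signal and noise level]\upshape
The ratio $d(t)/q(t)$ is continuous, is less than $1$ for $t>0$, and vanishes at infinity. So Corollary~\ref{cor} applies with an absolute $\eta_0$, and $\leff\asymp\lambda+\sx\sqrt{L/N}$ by \eqref{eq:leff} below. The added term $\se^2$ is the squared error of the best approximation of $\bs$ by a vector with $k\asymp N/L$ nonzero entries. This term remains when $\lambda=\sx=0$, where $r_\lambda=0$. The cap in Theorem~\ref{th:up} is therefore necessary.
\end{Example}

\begin{Example}[The transition window]\label{ex:window}\upshape
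Let $L\to\infty$ and $\lambda=\alpha\sx z^\circ/\sqrt N$, with $\alpha\ge0$ fixed. Write $z=z_{\sx}=(1+v)z^\circ$. Mills' ratio gives
\[
(z^\circ)^2\sim2L,\qquad Q(z)/N\sim(1+v)^{-1}e^{-(v+v^2/2)(z^\circ)^2},\qquad D(z)\sim2Q(z)/z^2 .
\]
Equation \eqref{eq:cal} reads $(1+v)(1-Q(z)/N)=\alpha$. Solving it, the variance term $V=\sx^2D(z)/N$ satisfies
\[
V\sim\frac{(1-\alpha)\sx^2}L\ \ (\alpha<1),\qquad V\sim\frac{\sx^2\log L}{2L^2}\ \ (\alpha=1),\qquad V=\sx^2e^{-(\alpha^2-1+o(1))L}\ \ (\alpha>1).
\]
If $\bs=0$ and $NV/\sx^2\to\infty$, then $\cE_\lambda^2/V\to1$ in probability by Theorem~\ref{th:const}.
\end{Example}

\begin{Example}[The bias must be computed at $\leff$]\label{ex:counter}\upshape
Let $L\to\infty$ with $L^{3/2}\le N$, and take $\lambda=\sx/\sqrt N$. Let $\bs$ have $\lceil NL^{-3/2}\rceil$ entries equal to $\sx$, the others being zero. Theorems~\ref{th:up} and~\ref{th:low} give $\cE_\lambda^2\asymp\sx^2L^{-1/2}$ with probability tending to one. The rate \eqref{eq:LS} of \cite{LS} is of order $\sx^2/L$ here, so it fails outside the assumptions of that paper.
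\end{Example}

\section{What was missing?}

\subsection{Comparison with existing results}

\paragraph{The instance-optimal theory.}
The closest work is \cite{LS}. For diagonal $\Sigma$ and $J_\star=\{j:\sigma_j|\bs_j|>\lambda\}$, it proves that $\cE_\lambda^2$ is of order
\begin{equation}\label{eq:LS}
r_{\rm LS}^2=\sx^2\frac{|J_\star|}N+B(\lambda)+\sx^2\frac{d_q}{N-d_q},
\end{equation}
where $d_q$ comes from a calibration on the coordinates outside $J_\star$. The functions $Q$ and $D$, and the splitting of the coordinates at a threshold, are taken from that paper. Its hypotheses include the following.
\begin{enumerate}
\item The parameter $\lambda$ is fixed, $1\le|J_\star|\le cN$ and $|J_\star^c|>N$. Moreover $r_{\rm LS}\le c\sx$, except in the isotropic lower bound.
\item For a general diagonal $\Sigma$, $\lambda\ge8\sx z^\circ/\sqrt N$.
\item For $\Sigma=I_p$, $\lambda\ge\sx/\sqrt N$. The upper bound also omits a window around $\sx\sqrt{L/N}$, and below this window it requires $|J_\star|L^2\le cN$.
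\end{enumerate}
Theorems~\ref{th:up} and~\ref{th:low} need none of these, and they allow correlated designs. Appendix~\ref{app:LS} shows that our results imply both main theorems of \cite{LS}. The omitted window contains the transition of Example~\ref{ex:window}. Example~\ref{ex:counter} shows that removing the hypotheses requires a different formula.

\paragraph{The non-asymptotic theory.}
Minimax upper bounds for sparse signals and large $\lambda$ are in \cite{BLT}, and upper bounds along the path are in \cite{ZKSS}. For isotropic basis pursuit, \cite{WDY} obtained the risk $(1+o(1))\sx^2/L$ for signals with at most $cN/L^5$ nonzero entries; see also \cite{KP}. The noiseless upper bound by the best $k$-term approximation error is due to Wojtaszczyk \cite{Woj}. Corollary~\ref{cor} covers noise, positive $\lambda$ and anisotropy as well, and it is two-sided.

\paragraph{The mean-field theory.}
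The error has been described by a fixed-point system involving the signal \cite{BM,TOH,MM}, including for well-conditioned $\Sigma$ \cite{CMW}. These descriptions concern the proportional regime, and the uniform results of \cite{MM,CMW} keep $\lambda$ in a compact range of positive values. Han \cite{Han} reaches vanishing risks for constrained least squares. We borrow from this literature the fixed-design model and the comparison of restricted and unrestricted optimal values. Our contribution is the explicit rate and its validity over the whole path.

\subsection{Insights into LASSO from the proof}

The coordinates that the LASSO estimates are those with $\sigma_j|\bs_j|>\leff$. By \eqref{eq:cal}, $\leff=\lambda/(1-Q(z_{\sx})/N)$ for $\lambda>0$. The threshold rises until noise alone activates fewer than $N$ coordinates. The terms $B(\leff)$ and $\sx^2D(z_{\sx})/N$ are then the bias and the variance of soft thresholding.

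The proof has two parts. Proposition~\ref{prop} compares $\cE_\lambda$ with the risk of a fixed-design LASSO, whose threshold depends on the signal and on the correlations. Lemma~\ref{lem:cal} shows by convexity that this threshold can be replaced by $\lambda_\tau$. Uniformity in $\lambda$ is free because the relevant value function is convex and bounded at each scale of the risk. A bounded number of thresholds therefore controls each scale.

\section{Summary and Outlook}

Up to the noise level, \eqref{eq:rate} gives the error of the LASSO for every signal and every $\lambda\ge0$. Above it, our results are less complete. They concern a fixed $\lambda$, and the two conditions on $B(\lambda_\tau)$ in Theorem~\ref{th:above} differ by a factor $\eta^3$. This factor matters near the interpolation peak, for instance when $\lambda=0$ and $p/N\to1$. We also leave open explicit rates for badly conditioned correlation matrices and for non-Gaussian designs.

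\appendix

\section{Proof of Theorems~\ref{th:up} and~\ref{th:low}}

We take $\lambda>0$ in all proofs. The case $\lambda=0$ follows, after a change of constants, from the continuity of $\cE_\lambda$ and $z_\tau$ at $\lambda=0$. We write $\hs=\|\xi\|_2/\sqrt N$ and $\|\cdot\|=\|\cdot\|_2$. The standard tools are stated in Appendix~\ref{app:tools}.

\subsection{The calibration equation}

Integration by parts gives $\bE[|G|(|G|-t)_+]=q(t)$, and hence $q(t)-d(t)=t\,\bE(|G|-t)_+$. In particular, $D(z_\tau)\le Q(z_\tau)\le N$. The functions $Q$ and $D$ decrease, $B$ is nondecreasing, and $B(Ku)\le K^2B(u)$ for $K\ge1$.

\begin{Lemma}\label{lem:scalar}
The function $\sqrt D$ is convex, with $|(\sqrt D)'(z)|\le Q(z)/(z\sqrt{D(z)})$. For $0<v\le z$,
\begin{align}
(1-v/z)\,Q(z)&\le\sqrt{D(v)D(z)},\label{eq:s1}\\
\big(\sqrt{D(v)}-\sqrt{D(z)}\big)^2&\le2(1-v/z)\big(Q(v)-Q(z)\big).\label{eq:s2}
\end{align}
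For $\tau\le\tau'$, we have $\lambda_\tau\le\lambda_{\tau'}$ and
\begin{equation}\label{eq:s3}
0\le\sqrt{D(z_{\tau'})}-\sqrt{D(z_\tau)}\le\sqrt{2N}\Big(\frac{\tau'}\tau-1\Big),\qquad r_\lambda(\tau)\le r_\lambda(\tau')\le\frac{\tau'}\tau\big(r_\lambda(\tau)+\sqrt2(\tau'-\tau)\big).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\sqrt D$ is the $L^2$ norm of a vector of nonnegative convex functions, and $zD'(z)=-2(Q-D)(z)$. This gives the first claim.

Put $t=z/\sqrt{\sigma_j}$ and $t'=v/\sqrt{\sigma_j}$. On $\{|G|\ge t\}$ we have $(1-v/z)|G|\le|G|-t'$. Multiply by $(|G|-t)_+$, take expectations, sum over $j$ and apply Cauchy--Schwarz to get \eqref{eq:s1}. Next, Mills' inequality $sq(s)\le-q'(s)$ gives
\[
\bE\big[(|G|-t')_+-(|G|-t)_+\big]^2=2\int_{t'}^t(s-t')q(s)\,ds\le2(1-v/z)\big(q(t')-q(t)\big).
\]
Summing over $j$ and using the triangle inequality in $L^2$ proves \eqref{eq:s2}.

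Finally, let $\tau'=(1+\epsilon)\tau$. The left side of \eqref{eq:cal} increases on $[z^\circ,\infty)$, so $z_{\tau'}\le z_\tau$. Since $\lambda_\tau=\lambda/(1-Q(z_\tau)/N)$, we get $\lambda_\tau\le\lambda_{\tau'}\le(1+\epsilon)\lambda_\tau$. It follows that $1-z_{\tau'}/z_\tau\le\epsilon$ and $Q(z_{\tau'})-Q(z_\tau)\le\epsilon N$. Now \eqref{eq:s2} gives the first part of \eqref{eq:s3}, and the second follows from \eqref{eq:rate}.
\end{proof}

\subsection{The fixed-design LASSO}

Fix $\xi$ and $\tau>0$. The problem is homogeneous in $(\bs,\xi,\lambda,\tau)$, so we may choose \emph{normalized units} in which $\tau^2=N$. Then, with $z=z_\tau=\lambda_\tau$,
\[
N\lambda/z+Q(z)=N,\qquad r_\lambda^2(\tau)=B(z)+D(z).
\]
Let $h\sim\mathcal N(0,I_p)$, and define
\[
f(w)=\|\bs+\Sigma^{-1/2}w\|_1,\qquad L_h(w)=\tfrac12\big(N+\hs^2+\|w\|^2\big)-\langle h,w\rangle .
\]
For $u\ge0$, let $w_u=w_u(h)$ minimize $L_h+uf$. As a proximal map, $h\mapsto w_u$ is monotone and $1$-Lipschitz. Put
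\begin{gather*}
R(u)=\bE\|w_u\|^2,\qquad H(u)=\bE\langle h,w_u\rangle-\tfrac12R(u),\\
a(u)=\bE L_h(w_u)=\tfrac12(N+\hs^2)-H(u),\qquad b(u)=\bE f(w_u),\qquad m(u)=a(u)+ub(u).
\end{gather*}
Monotonicity in $h$ gives $\bE\langle h,w_u\rangle\ge0$, so $H\ge-R/2$. Strong convexity gives, for all $u,v\ge0$,
\begin{equation}\label{eq:sc}
a(u)+vb(u)\ge m(v)+\tfrac12\bE\|w_u-w_v\|^2 .
\end{equation}
Using \eqref{eq:sc} in both orders shows that $m$ is concave, that $b$ is nonincreasing, and that
\begin{equation}\label{eq:path}
\tfrac12\bE\|w_u-w_{u'}\|^2\le(1-u/u')\big(a(u')-a(u)\big),\qquad0<u<u'.
\end{equation}
Thus $a$ is nondecreasing. It is also continuous and bounded, and its limit at infinity is positive because $w_u\to-\Sigma^{1/2}\bs$. Hence $a(\theta)=N\lambda/\theta$ has a unique solution $\theta>0$. Equivalently,
\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=\tfrac12(N+\hs^2),\qquad\text{where }\Gamma(u)=N\lambda/u+H(u)\text{ is decreasing.}
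\end{equation}
We set $\tr_\lambda(\tau)=\sqrt{R(\theta)}$, and extend this definition to arbitrary units by homogeneity.

\begin{Lemma}\label{lem:fixed}
\begin{enumerate}
\item For all $u>0$, $R(u)\asymp B(u)+D(u)$.
\item Fix $\bar u>0$ and $J=\{j:\sigma_j|\bs_j|>\bar u\}$. The convex function $M(u)=\frac12(N+\hs^2)+u\|\bs_J\|_1-m(u)$ satisfies, for $u,v\in(0,\bar u]$,
\begin{gather}
cD(u)-CB(\bar u)\le M(u)\le CD(u)+CB(\bar u),\label{eq:M}\\
(1-v/u)H(u)\le M(v)-(v/u)M(u).\label{eq:star}
\end{gather}
\item If $\Sigma$ is diagonal, then $\bE\langle h,w_u\rangle\ge Q(u)$ and
\begin{equation}\label{eq:diag}
\max\{D,B/2\}\le R\le(\sqrt D+2\sqrt B)^2,\qquad 2Q-D-B\le2H\le2Q-D .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Item 3.} The $j$-th coordinate of $w_u$ is distributed as $W=S_t(\mu+G)-\mu$, with $\mu=\sqrt{\sigma_j}\bs_j$ and $t=u/\sqrt{\sigma_j}$. The bounds on $R$ are the classical risk bounds for soft thresholding \cite{DJ}, and follow from three facts:
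\begin{itemize}
\item $|W-S_t(G)|\le2\min\{|\mu|,t\}$;
\item $|W|\ge\min\{|\mu|,t\}$ on $\{\mu G\le0\}$;
\item $\partial_\mu\bE W^2=2\mu\,\bP\{|\mu+G|\le t\}$, so that $\bE W^2\ge d(t)$.
\end{itemize}
Since $|\mu+G|$ stochastically dominates $|G|$, we have $\bE[GW]=\bP\{|\mu+G|>t\}\ge q(t)$. Moreover,
\[
2\bE[GW]-\bE W^2=1-\bE\min\{(\mu+G)^2,t^2\}.
\]
At $\mu=0$ this equals $\bE(G^2-t^2)_+=2q(t)-d(t)$. The shift by $\mu$ increases the expected minimum by a nonnegative amount, which is at most $t^2$. It is also at most $\mu^2$, by stochastic domination and $\min\{s^2,t^2\}=s^2-(s^2-t^2)_+$. This proves the bounds on $H$.

\emph{Item 1.} Let $Z=\Sigma^{1/2}h$ and $\|v\|_A^2=\langle v,Av\rangle$. The vector $v=\Sigma^{-1/2}w_u$ solves $Z-\Sigma v\in u\,\partial\|\cdot\|_1(\bs+v)$. Let $v'$ solve the same inclusion, with the same $Z$, but with $\Sigma_0v'$ in place of $\Sigma v$. Monotonicity of the subdifferential gives $\langle\Sigma v-\Sigma_0v',v-v'\rangle\le0$, so
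\[
\|v\|_\Sigma^2+\|v'\|_{\Sigma_0}^2\le\langle v,(\Sigma+\Sigma_0)v'\rangle\le2\sqrt\kappa\,\|v\|_\Sigma\|v'\|_{\Sigma_0}.
\]
Hence $\|w_u\|\asymp\|v'\|_{\Sigma_0}$. Each $\sqrt{\sigma_j}v'_j$ has the law of $W$, and the bounds of item 3 conclude.

\emph{Item 2.} Inequality \eqref{eq:star} is a rearrangement of $m(v)\le a(u)+vb(u)$. For \eqref{eq:M}, substitute $\Sigma^{-1/2}w=v-\bs_{J^c}$ and drop the centered term $\langle Z,\bs_{J^c}\rangle$:
\[
M(u)=\bE\max_v\Big\{\langle Z,v\rangle-\tfrac12\|v-\bs_{J^c}\|_\Sigma^2-u\big(\|\bs_J+v\|_1-\|\bs_J\|_1\big)\Big\}.
\]
The last bracket lies between $\|v\|_1-2\|v_J\|_1$ and $\|v\|_1$. With $\bar B=B(\bar u)$, we have $u\|v_J\|_1\le\bar B^{1/2}\|v\|_{\Sigma_0}$ and $\|\bs_{J^c}\|_{\Sigma_0}^2\le\bar B$. The expression in braces therefore lies between
\[
\langle Z,v\rangle-u\|v\|_1-\kappa\|v\|_{\Sigma_0}^2-\kappa\bar B\qquad\text{and}\qquad\langle Z,v\rangle-u\|v\|_1-\tfrac1{8\kappa}\|v\|_{\Sigma_0}^2+9\kappa\bar B .
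\]
Both are separable in $v$, and their expected maxima are $D(u)/(4\kappa)-\kappa\bar B$ and $2\kappa D(u)+9\kappa\bar B$.
\end{proof}

\subsection{Comparison of the two calibrations}

\begin{Lemma}\label{lem:cal}
Let $\rho>0$ and $\tau^2=\hs^2+\rho^2$.
\begin{enumerate}
\item If $r_\lambda(\tau)\le c\tau$, then $\tr_\lambda(\tau)\le Cr_\lambda(\tau)$.
\item If $\tr_\lambda(\tau)\le2\rho$ and $\min\{\rho^2/\tau^2,D(z_\tau)/N\}\le c$, then $r_\lambda(\tau)\le C\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use normalized units, so that $\Gamma(\theta)=N-\rho^2/2\in[N/2,N]$ and $\lambda\le z$.

\emph{Item 1.} Let $A=B(z)+D(z)\le c^2N$, and apply Lemma~\ref{lem:fixed} with $\bar u=4z$. By \eqref{eq:M} and \eqref{eq:star}, $H(4z)\le CA$. So $\Gamma(4z)\le N/4+CA<N/2$. Hence $\theta<4z$ and $B(\theta)\le16A$. It remains to show that $D(\theta)\le CA$, and we may assume $\theta<z$.

Let $v=\max\{\theta,z/2\}$. Since $\Gamma(v)\le N$, we have $H(v)\le N-N\lambda/v\le Q(z)$. Apply \eqref{eq:star} with $(v,z)$ in place of $(u,v)$, and then \eqref{eq:s1}:
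\[
cD(v)-CA\le M(v)\le\frac vzM(z)+\Big(1-\frac vz\Big)Q(z)\le CA+\sqrt{AD(v)} .
\]
Thus $D(v)\le CA$. If $v=z/2$, then \eqref{eq:s1} gives $Q(z)\le CA$, and
\[
\Gamma(v)\ge2(N-Q(z))-R(v)/2\ge2N-CA>N,
\]
a contradiction. So $v=\theta$, as required.

\emph{Item 2.} By Lemma~\ref{lem:fixed}, $B(\theta)+D(\theta)+\rho^2\le A$ with $A=C\rho^2$.

We first show that $D(z)\le CA$. We may assume $\theta>z$. Put $P=N-N\lambda/\theta=H(\theta)+\rho^2/2$, and note that $P\ge Q(z)$. With $\bar u=\theta$, inequalities \eqref{eq:M} and \eqref{eq:star} give
\begin{equation}\label{eq:P}
(1-v/\theta)P\le C(D(v)+A),\qquad0<v\le\theta .
\end{equation}
Let $z'=\max\{z,\theta/2\}$. If $D(z')>4A$, choose $v\in(z',\theta)$ with $D(v)=4A$. The convexity of $\sqrt D$ and \eqref{eq:P} yield
\[
\sqrt A\le\sqrt{D(v)}-\sqrt{D(\theta)}\le\frac{\theta-v}{z'}\cdot\frac{Q(z')}{\sqrt{D(z')}}\le\frac{2(1-v/\theta)P}{\sqrt{D(z')}}\le\frac{CA}{\sqrt{D(z')}} .
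\]
So $D(z')\le CA$ in every case, which settles the case $z'=z$. If $z'>z$, then $\theta>2\lambda$ and $P\ge N/2$. Taking $v=z'$ in \eqref{eq:P} gives $N\le CA$, and again $D(z)\le N\le CA$.

We next show that $z\le5\theta$, which gives $B(z)\le25A$ and ends the proof. We have
\[
N\lambda/\theta\le N-\rho^2/2+R(\theta)/2\le5N/2 .
\]
If $Q(z)\le N/2$, it follows that $z\le2\lambda\le5\theta$. If $Q(z)>N/2$ and $\theta<z/2$, then \eqref{eq:s1} gives $N^2/16\le D(\theta)D(z)\le C\rho^2D(z)$. Both $\rho^2$ and $D(z)$ are at most $N$, and one of them is at most $cN$, so this is impossible for small $c$.
\end{proof}

\subsection{From fixed design to random design}

Write $s(t)=\sqrt{\hs^2+t^2}$, and let $\mathcal B_T$ be the centered Euclidean ball of radius $T$ in $\bR^p$.

\begin{Proposition}\label{prop}
Fix $\xi$, $\tau>0$ and $0<\delta\le T$, and let $t_\lambda=\min\{\cE_\lambda,T\}$. With probability at least
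\[
1-C(T/\delta)^2\exp\Big(-\frac{cN\delta^4}{\tau^2T^2}\Big),
\]
every $\lambda>0$ with $\tr_\lambda(\tau)\le T/2$ satisfies
\begin{equation}\label{eq:core}
|t_\lambda-\tr_\lambda(\tau)|\le|s(t_\lambda)-\tau|+\delta .
\end{equation}
For a single $\lambda$, the factor $(T/\delta)^2$ may be omitted.
\end{Proposition}

We use normalized units, and put $\gamma=(\delta/22)^2$ and $x=c\gamma^2/T^2$ with $c$ small. We may assume $x\ge2$, since the claim is otherwise empty.

\subsubsection*{Stochastic Argument}

The next proof controls a random concave function through its values at a few points, a device also used in \cite{Cha}.

\begin{Lemma}\label{lem:aux}
Let $u>0$ satisfy $\sqrt{R(u)}+3\sqrt\gamma\le T$. With probability at least $1-Ce^{-x}$ over $h$, both of the following hold.
\begin{enumerate}
\item There is $w\in\mathcal B_T$ with $L_h(w)\le a(u)+\gamma$ and $f(w)\le b(u)+\gamma/u$.
\item For all $w\in\bR^p$, $L_h(w)+uf(w)\ge m(u)-\gamma+\frac12\big(\big|\|w\|-\sqrt{R(u)}\big|-\sqrt\gamma\big)_+^2$.
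\end{enumerate}
\end{Lemma}

\begin{proof}
For $\alpha\in[0,1]$, let
\[
\chi_h(\alpha)=\min_w\big\{\alpha(L_h(w)-a(u))+(1-\alpha)u(f(w)-b(u))\big\},\qquad\chi(\alpha)=\bE\chi_h(\alpha).
\]
Both functions are concave and continuous, and $\chi_h(0)$ is deterministic. For $\alpha>0$ the minimizer is $w_v$, with $v=u(1-\alpha)/\alpha$. By \eqref{eq:sc},
\[
\chi(\alpha)\le-\tfrac\alpha2\bE\|w_v-w_u\|^2,\qquad\chi(1/2)=0 .
\]
On the interval $\mathcal I=\{\chi\ge-\gamma/4\}$ we therefore have $\alpha\sqrt{R(v)}\le\sqrt{R(u)}+\sqrt\gamma\le T$.

The gradient of $h\mapsto\chi_h(\alpha)$ is $-\alpha w_v$, and $\|w_v\|$ is $1$-Lipschitz in $h$. So \eqref{eq:Pisier} and Markov's inequality give, for each $\alpha\in\mathcal I$, with probability at least $1-e^{-x}$,
\[
|\chi_h(\alpha)-\chi(\alpha)|\le C(T\sqrt x+x)\le\gamma/8 .
\]
We require this at the two endpoints of $\mathcal I$, at its midpoint $\alpha_0$, and at $1/2$. We also require $|\|w_u\|-\sqrt{R(u)}|\le\sqrt\gamma$, which fails with probability at most $2e^{-x}$.

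On this event, concavity gives $\chi_h\ge-3\gamma/8$ on $\mathcal I$. Hence, for $\alpha\in\mathcal I$,
\[
\chi_h(\alpha)\le2\chi_h(\alpha_0)-\chi_h(2\alpha_0-\alpha)\le5\gamma/8 .
\]
At an endpoint of $\mathcal I$ lying in $(0,1)$, we have $\chi_h\le-\gamma/8\le\chi_h(1/2)$. By concavity, $\chi_h\le-\gamma/8$ beyond this endpoint. Thus $\max\chi_h\le5\gamma/8$. By the minimax theorem and coercivity, there is $\tilde w$ such that $L_h(\tilde w)-a(u)$ and $u(f(\tilde w)-b(u))$ are both at most $5\gamma/8$.

On the other hand, $\chi_h(1/2)\ge-\gamma/8$ and strong convexity give, for all $w$,
\[
L_h(w)+uf(w)\ge m(u)-\gamma/4+\tfrac12\|w-w_u\|^2 .
\]
This proves item 2. It also gives $\|\tilde w-w_u\|^2\le3\gamma$. So $\|\tilde w\|\le\sqrt{R(u)}+3\sqrt\gamma\le T$, which proves item 1.
\end{proof}

Let $g\sim\mathcal N(0,I_N)$ be independent of $h$, and put $\ell(w)=\big\|\xi+\|w\|g\big\|-\langle h,w\rangle$. If $g_1$ is the coordinate of $g$ along $\xi$ (any coordinate if $\xi=0$), then for all $t\ge0$,
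\[
\big|\|\xi+tg\|-\sqrt N\,s(t)\big|\le t\big(2|g_1|+\big|\|g\|-\sqrt N\big|\big).
\]
Moreover, $\sqrt Ns=\frac12(N+s^2)-\frac12(s-\sqrt N)^2$. So, with probability at least $1-Ce^{-x}$,
\begin{equation}\label{eq:ell}
L_h(w)-\tfrac12\big(s(\|w\|)-\sqrt N\big)^2-\gamma\le\ell(w)\le L_h(w)+\gamma\qquad\text{for all }w\in\mathcal B_T .
\end{equation}

For $\lambda>0$, let $u_\lambda$ solve $a(u_\lambda)+6\gamma=N\lambda/u_\lambda$. Then $u_\lambda\le\theta$ and $a(\theta)-a(u_\lambda)\le6\gamma$. By \eqref{eq:path},
\begin{equation}\label{eq:shift}
\big|\sqrt{R(u_\lambda)}-\tr_\lambda(\tau)\big|\le4\sqrt\gamma .
\end{equation}
Call $u_\lambda$ \emph{relevant} if $\tr_\lambda(\tau)\le T/2$. Call an interval $I=[u_1,u_2]\subset(0,\infty)$ \emph{flat} if $m$ minus some linear function has oscillation at most $\gamma$ on $I$.

Fix a flat interval $I$ containing a relevant point, and let $u_0$ be its midpoint. By concavity, the supporting line of $m$ at $u_0$ exceeds $m$ by at most $2\gamma$ on $I$. Together with \eqref{eq:sc}, this gives
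\begin{equation}\label{eq:flat}
a(u_0)+vb(u_0)\le m(v)+2\gamma,\qquad\big|\sqrt{R(v)}-\sqrt{R(u_0)}\big|\le2\sqrt\gamma,\qquad v\in I .
\end{equation}
Therefore $\sqrt R\le T/2+8\sqrt\gamma\le T-3\sqrt\gamma$ on $I$, and Lemma~\ref{lem:aux} applies at $u_0$, $u_1$ and $u_2$. Consider the deterministic polygon
\[
\cK=\operatorname{conv}\big\{(a(u_i)+2\gamma,\ b(u_i)+\gamma/u_i):\ i=0,1,2\big\}+[0,\infty)^2 .
\]
Let $\bG=\bX\Sigma^{-1/2}$. We claim that the following hold with probability at least $1-Ce^{-x}$.
\begin{enumerate}
\item[(U)] For each $(a',b')\in\cK$ with $a'\ge0$, there is $w\in\mathcal B_T$ with $\|\xi-\bG w\|\le a'$ and $f(w)\le b'$.
\item[(L)] For $i=1,2$, each $w\in\mathcal B_T$ with $\|\xi-\bG w\|+u_if(w)\le m(u_i)+8\gamma$ satisfies
\[
\big|\|w\|-\sqrt{R(u_i)}\big|<\big|s(\|w\|)-\sqrt N\big|+6\sqrt\gamma .
\]
\end{enumerate}
Indeed, item 1 of Lemma~\ref{lem:aux}, the convexity of $L_h$ and $f$, and \eqref{eq:ell} give (U) with $\ell(w)_+$ in place of $\|\xi-\bG w\|$. Apply \eqref{eq:CGMT} with $S=\mathcal B_T\cap\{f\le b'\}$ and $\varphi=0$ at each of the at most four vertices $(a',b')$ of $\cK\cap\{a'\ge0\}$. This gives (U) at the vertices, and then everywhere by convexity.

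For (L), let $S$ be the compact set of $w\in\mathcal B_T$ that violate the conclusion. Item 2 of Lemma~\ref{lem:aux} and \eqref{eq:ell} give $\ell+u_if\ge m(u_i)-2\gamma+25\gamma/2$ on $S$. Apply \eqref{eq:CGMT} with $\varphi=u_if$ at the level $m(u_i)+9\gamma$.

\subsubsection*{Deterministic Argument}

Assume (U) and (L), and let $u=u_\lambda\in I$. We first check that
\begin{equation}\label{eq:inK}
\big(a(u)+6\gamma,\ b(u)+\gamma/u\big)\in\cK .
\end{equation}
By separation, it suffices to find, for each $v>0$, an index $i$ such that
\[
a(u_i)+vb(u_i)+\gamma v/u_i\le a(u)+vb(u)+4\gamma+\gamma v/u .
\]
If $v\ge u_2$, take $i=2$; if $v\le u_1$, take $i=1$. In both cases $a(u_i)+vb(u_i)\le a(u)+vb(u)$, because this holds at $v=u_i$ by \eqref{eq:sc} and $b$ is nonincreasing. Also $v/u_i\le\max\{1,v/u\}$. If $v\in I$, take $i=0$ and use \eqref{eq:flat}, \eqref{eq:sc} and $v/u_0\le2$. This proves \eqref{eq:inK}.

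Let $\hat w$ minimize $\frac1{2N\lambda}\|\xi-\bG w\|^2+f(w)$ over $\mathcal B_T$. The unconstrained minimizer is unique and equals $\Sigma^{1/2}(\hat\beta_\lambda-\bs)$, so $\|\hat w\|=t_\lambda$ by convexity. Since $a(u)+6\gamma=N\lambda/u>0$, (U) and \eqref{eq:inK} give
\[
\frac{\|\xi-\bG\hat w\|}u-\frac{N\lambda}{2u^2}+f(\hat w)\le\frac{\|\xi-\bG\hat w\|^2}{2N\lambda}+f(\hat w)\le\frac{N\lambda}{2u^2}+b(u)+\frac\gamma u .
\]
That is, $\|\xi-\bG\hat w\|+uf(\hat w)\le m(u)+7\gamma$. The left side is affine in $u$ and $I$ is flat, so the hypothesis of (L) holds for $\hat w$ at one of the endpoints. By (L), \eqref{eq:flat} and \eqref{eq:shift},
\[
|t_\lambda-\tr_\lambda(\tau)|\le\big|s(t_\lambda)-\sqrt N\big|+14\sqrt\gamma .
\]
So \eqref{eq:core} holds for all $\lambda$ with $u_\lambda\in I$. For a single $\lambda$, take $I=\{u_\lambda\}$.

It remains to cover the relevant points by flat intervals. First restrict $\lambda$ to a compact subinterval of $(0,\infty)$. Let $u_-$ and $u_+$ be the smallest and largest relevant points. By \eqref{eq:shift}, $R(u_\pm)\le T^2$, so $D(u_-)+B(u_+)\le CT^2$. Then \eqref{eq:M} with $\bar u=u_+$ gives $|M|\le CT^2$ on $[u_-,u_+]$. A convex function has at most two monotone pieces. Hence $[u_-,u_+]$ splits into at most $CT^2/\gamma$ intervals on which $M$ has oscillation at most $\gamma$, and these intervals are flat. Take a union bound over those that contain a relevant point. The bound does not depend on the compact range of $\lambda$, so it extends to $(0,\infty)$. This proves Proposition~\ref{prop}.\qed

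\subsection{End of the proof of Theorems~\ref{th:up} and~\ref{th:low}}

Fix $\xi$ and $0<\rho\le T$. Take $\tau=s(\rho)$ and write $\tr=\tr_\lambda(\tau)$. Then $|s(t)-\tau|\le|t-\rho|$ for all $t\ge0$. Consequently, if \eqref{eq:core} holds and $|\tr-\rho|>\delta$, then $\cE_\lambda-\rho$ has the sign of $\tr-\rho$.

For a single $\lambda$, the choice $T=2\max\{\rho,\tr\}$ and $\delta=|\tr-\rho|/2$ gives
\begin{equation}\label{eq:test}
\bP\big\{\operatorname{sign}(\cE_\lambda-\rho)\ne\operatorname{sign}(\tr-\rho)\bigm|\xi\big\}\le C\exp\Big(-\frac{cN(\tr-\rho)^4}{\tau^2\max\{\rho,\tr\}^2}\Big).
\end{equation}
Next take $T=2^j\rho$ and $\delta=T/16$ for all $j\ge1$, and sum the failure probabilities. With conditional probability at least $1-C\exp(-cN\rho^2/\tau^2)$, for all $\lambda>0$,
\begin{equation}\label{eq:tests}
\tr\le\rho/2\ \Longrightarrow\ \cE_\lambda<\rho,\qquad\qquad\tr\ge2\rho\ \Longrightarrow\ \cE_\lambda>\rho .
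\end{equation}
The first implication uses $j=1$. The second uses the index $j$ for which $T/4<\tr\le T/2$.

Now let $\epsilon>0$ be a small constant and $\rho\le\epsilon\sx$. With probability at least $1-C\exp(-cN\rho^2/\sx^2)$ we have $|\hs-\sx|\le\epsilon\rho$, and then $|\tau-\sx|\le2\epsilon\rho$. By \eqref{eq:s3},
\[
r_\lambda(\tau)\le2r_\lambda+6\epsilon\rho,\qquad r_\lambda\le2r_\lambda(\tau)+6\epsilon\rho .
\]
By Lemma~\ref{lem:cal}, $r_\lambda\le\epsilon\rho$ then implies $\tr\le\rho/2$, and $r_\lambda\ge\rho/\epsilon$ implies $\tr>2\rho$. So, with probability at least $1-C\exp(-cN\rho^2/\sx^2)$, for all $\lambda>0$,
\[
r_\lambda\le\epsilon\rho\ \Longrightarrow\ \cE_\lambda<\rho,\qquad\qquad r_\lambda\ge\rho/\epsilon\ \Longrightarrow\ \cE_\lambda>\rho .
\]
Intersect these events over the values $\rho=2^{-j}\epsilon\sx$, $j\ge0$, that exceed $\rho_0=C\sx\sqrt{x/N}$. The total failure probability is at most $C\sum_{i\ge0}\exp(-4^ix)\le Ce^{-x}$. Rounding to this grid gives, for all $\lambda>0$,
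\[
\min\{\cE_\lambda,\epsilon\sx\}\le2\max\{r_\lambda/\epsilon,\rho_0\},\qquad\cE_\lambda\ge\tfrac\epsilon2\min\{r_\lambda,\sx\}-\rho_0 .
\]
This proves both theorems.\qed

\section{Proof of Theorem~\ref{th:const}}

Take $\tau=\sx$ and use normalized units. Then $\bar r_\lambda^2=R(z)\asymp r_\lambda^2$, and we consider the $\lambda$ with $x/\omega\le r_\lambda^2\le\omega N$. We may assume that $\varepsilon$ is small and $x\le\omega^2N$.

We need a stability estimate. Let $u<u'$ satisfy $\Gamma(u')\ge N/2$, and put $\Delta=\Gamma(u)-\Gamma(u')$. Both terms of $\Gamma$ are nonincreasing, so $(1-u/u')N\lambda/u'\le\Delta$ and $a(u')-a(u)\le\Delta$. Lemma~\ref{lem:fixed} with $\bar u=u'$ gives $(1-u/u')H(u')\le C(R(u)+R(u'))$. Adding the two bounds controls $(1-u/u')\Gamma(u')$, and \eqref{eq:path} then yields
\begin{equation}\label{eq:stab}
\big(\sqrt{R(u)}-\sqrt{R(u')}\big)^2\le\frac{C\Delta}N\big(\Delta+R(u)+R(u')\big).
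\end{equation}

With probability at least $1-2e^{-x}$, we have $|\hs-\sqrt N|\le C\sqrt x$. By \eqref{eq:diag}, $N-r_\lambda^2/2\le\Gamma(z)\le N$. So \eqref{eq:stab} applies to the pair $\{\theta,z\}$, with $\Delta\le C(\sqrt{Nx}+r_\lambda^2)$. Here $\Delta/N\le C\omega$ and $\Delta^2/N\le C\omega r_\lambda^2$. For small $\omega$, we obtain
\[
|\tr_\lambda(\tau)-\bar r_\lambda|\le C\sqrt\omega\,\bar r_\lambda .
\]

Apply Proposition~\ref{prop} with $\delta=\varepsilon T$ for every dyadic $T$ such that $T^2\ge cx/\omega$. If $\omega$ is small enough in terms of $\varepsilon$, the total failure probability is $\sum_TC\varepsilon^{-2}\exp(-c\varepsilon^4T^2)\le Ce^{-x}$. Given $\lambda$, choose $T$ with $T/4<\tr_\lambda(\tau)\le T/2$. Then
\[
\big|s(t_\lambda)-\sqrt N\big|\le\big|\hs-\sqrt N\big|+T^2/\hs\le C\sqrt\omega\,\bar r_\lambda .
\]
So \eqref{eq:core} gives $|t_\lambda-\bar r_\lambda|\le C\varepsilon\bar r_\lambda$. In particular $t_\lambda<T$, whence $t_\lambda=\cE_\lambda$. Rescaling $\varepsilon$ ends the proof.\qed

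\section{Proof of Theorem~\ref{th:above} and Corollary~\ref{cor}}

For $K>1$ and $v,t\ge0$, we have $(v-t)^2-(1-K^{-2})(v^2-K^2t^2)=(v/K-Kt)^2\ge0$. Hence
\[
2q(Kt)-d(Kt)=\bE(G^2-K^2t^2)_+\le d(t)/(1-K^{-2}).
\]
It follows that, for $u\ge0$, $0<\eta\le1$ and $K=4/\sqrt\eta$,
\begin{equation}\label{eq:K}
D(u)\le(1-\eta)N\quad\Longrightarrow\quad Q(Ku)\le(2Q-D)(Ku)\le(1-\eta/2)N .
\end{equation}

\subsection{Proof of Theorem~\ref{th:above}}

We use normalized units and work on the event $\sx/2\le\hs\le2\sx$, which has probability at least $1-Ce^{-cN}$. Let $\rho^2=N-\hs^2$, so that $\tau/2\le\rho\le\tau$. For non-diagonal $\Sigma$, the claim follows directly from Lemma~\ref{lem:cal} and \eqref{eq:tests}. Let $\Sigma$ be diagonal. Note that
\[
\eta N=N\lambda/z+(Q-D)(z).
\]
By \eqref{eq:diag},
\begin{equation}\label{eq:Gz}
N+\eta N-B(z)\le2\Gamma(z)\le N+\eta N,\qquad\text{while}\qquad2\Gamma(\theta)=N+\hs^2 .
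\end{equation}

\emph{Item 1.} For small $c$, we have $\hs^2\le\eta N/8$ and $B(z)\le2^{-10}\eta^3N$. So $\theta\ge z$ by \eqref{eq:Gz}. With $K=4/\sqrt\eta$, inequalities \eqref{eq:diag} and \eqref{eq:K} give
\[
2\Gamma(Kz)\le2\eta N/K+(1-\eta/2)N\le N .
\]
So $\theta\le Kz$. By \eqref{eq:diag} again,
\[
\tr_\lambda(\tau)\le\sqrt{D(z)}+2K\sqrt{B(z)}\le(1-\eta/4)\sqrt N,\qquad\text{whereas}\qquad\rho\ge(1-\eta/8)\sqrt N .
\]
The claim follows from \eqref{eq:test}.

\emph{Item 2.} We show that $R(\theta)\ge\rho^2+\eta N$. There are three cases.
\begin{enumerate}
\item If $\sx^2\ge8\eta N$, then $\hs^2\ge2\eta N$, and $\theta\le z$ by \eqref{eq:Gz}. So $R(\theta)\ge D(z)=N-\eta N\ge\rho^2+\eta N$.
\item If $B(z)\ge16N$ and $\theta\ge z/2$, then $R(\theta)\ge B(\theta)/2\ge2N$.
\item Suppose $\theta<z/2$. With $\phi$ the standard Gaussian density, $q(t/2)-q(t)\ge t\phi(t)\ge(q(t)-d(t))/2$. By \eqref{eq:Gamma} and $\bE\langle h,w_\theta\rangle\ge Q(\theta)$,
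\[
\tfrac12(R(\theta)-\rho^2)\ge N\lambda/\theta+Q(\theta)-N\ge N\lambda/z+Q(z/2)-Q(z)\ge\eta N/2 .
\]
\end{enumerate}
Since $\rho^2\le N$, it follows that $\tr_\lambda(\tau)-\rho\ge c\eta\max\{\tr_\lambda(\tau),\sqrt N\}$. We conclude by \eqref{eq:test}.\qed

\subsection{Proof of Corollary~\ref{cor}}

In the non-diagonal case, take $\eta_0=1/2$. Since $z_\tau\ge z^\circ$, we have $D(z_\tau)\le D(z^\circ)$, and so $\eta\ge\eta_0$ for every $\tau$. By \eqref{eq:K}, either $z_\tau\le4z^\circ/\sqrt{\eta_0}$ or $1-Q(z_\tau)/N\ge\eta_0/2$. Therefore
\begin{equation}\label{eq:leff}
\max\{\lambda,\tau z^\circ/\sqrt N\}\le\lambda_\tau\le C\max\{\lambda,\tau z^\circ/\sqrt N\}.
\end{equation}
Also, $B(u)=\min_J\{u^2\sum_{j\in J}\sigma_j^{-1}+\sum_{j\notin J}\sigma_j(\bs_j)^2\}$. So, for all $A>0$,
\begin{equation}\label{eq:Be}
\min\{A\tau^2,\se^2(AN)\}\le B(\tau z^\circ/\sqrt N)\le A\tau^2+\se^2(AN).
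\end{equation}
Put $V=r_\lambda^2+\se^2(AN)$, and let $K$ be a large constant.

\emph{Upper bound.} Take $A$ small. If $r_\lambda<c\sx$, use Theorem~\ref{th:up}. Otherwise, every $\tau>\sqrt{KV}$ satisfies $\sx^2\le C\tau^2/K$ and, by \eqref{eq:leff} and \eqref{eq:Be}, $B(\lambda_\tau)\le C(A+1/K)\tau^2$. Apply item 1 of Theorem~\ref{th:above} and let $\tau\downarrow\sqrt{KV}$.

\emph{Lower bound.} Take $A$ large, and assume $V>0$. Suppose first that $V\le K\sx^2$. If $r_\lambda^2<A\sx^2$, then \eqref{eq:Be} at $\tau=\sx$ gives $V\le2r_\lambda^2$. So $V\le K\min\{r_\lambda^2,\sx^2\}$ in every case, and Theorem~\ref{th:low} applies. Suppose now that $V>K\sx^2$, and take $\tau^2=16V/K$. Then $B(\lambda_\tau)\ge B(\leff)\ge r_\lambda^2-\sx^2$. Combined with \eqref{eq:Be}, this gives
\[
B(\lambda_\tau)\ge\min\{A\tau^2,(V-\sx^2)/2\}\ge\min\{A,K/64\}\,\tau^2 .
\]
Apply item 2 of Theorem~\ref{th:above}.\qed

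\section{Recovering the rate of Lecu\'e and Shang}\label{app:LS}

We check that $r_{\rm LS}\le Cr_\lambda$ under either assumption of \cite{LS}, and that $r_\lambda\le Cr_{\rm LS}$ under their assumption for the upper bound. Their two theorems then follow from Theorems~\ref{th:up} and~\ref{th:low}, with Corollary~\ref{cor} for the isotropic lower bound. Their probability bounds also follow, because $N\min\{r_{\rm LS}^2/\sx^2,1\}\ge\max\{|J_\star|,d_q\}$.

Write $z=z_{\sx}$. Their assumptions imply $d_q\le N/3$. Their threshold $z_q$ solves \eqref{eq:cal} at $\tau'=\sx(1-d_q/N)^{-1/2}\le\sx(1+d_q/N)$, with the sum defining $Q$ restricted to $J_\star^c$. Their $d_q$ is the sum defining $D(z_q)$, restricted in the same way. Hence $z_q\le z_{\tau'}\le z$ and $Q(z_q)-Q(z_{\tau'})\le|J_\star|$. By \eqref{eq:s2} and \eqref{eq:s3},
\[
D(z)\le d_q+|J_\star|,\qquad\sqrt{d_q}\le\sqrt{D(z)}+\sqrt{2|J_\star|}+\sqrt{2d_q/N}\,\sqrt{d_q}.
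\]
So $d_q+|J_\star|\asymp D(z)+|J_\star|$. It remains to compare $B(\leff)$ with $B(\lambda)$, and to absorb $|J_\star|$ into $r_\lambda^2$.

In their diagonal case, $z\ge8z^\circ$ and $D(z)\le N/100$. Then \eqref{eq:s1} with $v=z/2$ gives $Q(z)\le N/5$. So $\leff\le2\lambda$ and $B(\leff)\asymp B(\lambda)$. Each $j\in J_\star$ satisfies $\lambda^2/\sigma_j\ge\sx^2/N$ or $z/\sqrt{\sigma_j}\le2$. Hence $\sx^2|J_\star|/N\le Cr_\lambda^2$.

In their isotropic case, $\lambda\ge\sx/\sqrt N$ gives $\sx^2|J_\star|/N\le B(\lambda)$. Above their window, $\leff\asymp\lambda$ by \eqref{eq:leff}. Below it, their condition $|J_\star|L^2\le cN$ gives
\[
B(\leff)\le B(\lambda)+C\sx^2|J_\star|L/N\le B(\lambda)+C\sx^2/L,
\]
and they show that $d_q/N\asymp1/L$ in this range.

\section{Technical Background}\label{app:tools}

\paragraph{Convex Gaussian min-max theorem \cite{Gor,TOH}.}
Let $\bG\in\bR^{N\times p}$, $g\in\bR^N$ and $h\in\bR^p$ have independent standard Gaussian entries. Let $\xi\in\bR^N$ be fixed, $S\subset\bR^p$ compact, and $\varphi$ continuous on $S$. Put
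\[
\Phi=\min_{w\in S}\big\{\|\xi-\bG w\|+\varphi(w)\big\},\qquad\Psi=\min_{w\in S}\Big\{\big(\big\|\xi+\|w\|g\big\|-\langle h,w\rangle\big)_++\varphi(w)\Big\}.
\]
Then, for all $t\in\bR$,
\begin{equation}\label{eq:CGMT}
\bP\{\Phi<t\}\le2\,\bP\{\Psi<t\},\qquad\text{and, if $S$ and $\varphi$ are convex,}\qquad\bP\{\Phi>t\}\le2\,\bP\{\Psi>t\}.
\end{equation}
This is the usual statement with the dual variable in the unit ball of $\bR^N$. The strict inequalities are obtained by monotone limits in $t$.

\paragraph{Gaussian concentration \cite{Pis}.}
For a locally Lipschitz $F:\bR^p\to\bR$ and $k\ge2$,
\begin{equation}\label{eq:Pisier}
\|F(h)-\bE F(h)\|_{L^k}\le C\sqrt k\,\big\|\,\|\nabla F(h)\|\,\big\|_{L^k}.
\end{equation}
If $F$ is nonnegative and $1$-Lipschitz, then $\|F(h)\|_{L^k}\le\|F(h)\|_{L^2}+C\sqrt k$. In that case we also have $|F(h)-\|F(h)\|_{L^2}|\le1+\sqrt{2x}$ with probability at least $1-2e^{-x}$.

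\end{document}
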